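\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lift}[1]{\widetilde{#1}_n}

\begin{document}

\title{On the Zero-One Law for the Chromatic Number of Random Lifts of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A random $n$-lift of a graph $G$ is formed by replacing each vertex of $G$ with $n$ vertices and each edge of $G$ with an independent, uniformly random perfect matching. In 2002, Amit, Linial, and Matou\v{s}ek conjectured that the chromatic number of a random lift obeys a zero-one law: for every $G$, it takes a single value with probability tending to $1$ as $n \to \infty$. We disprove this conjecture. For every $k \geq 3$, we construct connected regular graphs whose random lifts have chromatic number $k$ with limiting probability $p$ and chromatic number $k+1$ with limiting probability $1-p$, where $0<p<1$. The values of $p$ that occur are dense in $[0,1]$. This is as far as concentration can fail, since we also show that the chromatic number of a random lift of any graph is concentrated on two consecutive values. Our approach shares a relabeling step with the one Kaul and Mudrock used to count DP-colorings of unicyclic graphs, and it reduces the colorability of a lift to a question about the cycles of two random permutations. Finally, we show that the exponential growth rate of the number of proper $k$-colorings of a random lift need not be concentrated, even when the base graph is $k$-colorable.
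\end{abstract}

\section{Introduction}\label{intro}

Every graph considered here is finite and simple and has at least one vertex. We let $\N = \{1,2,\ldots\}$ and $[n] = \{1, \ldots, n\}$. The chromatic number and maximum degree of a graph $G$ are $\chi(G)$ and $\Delta(G)$, and $P(G,k)$ is its number of proper colorings with colors from $[k]$. Given a list $L(v)$ of colors for each vertex $v$, a \emph{proper $L$-coloring} is a proper coloring that gives each $v$ a color from $L(v)$. We regard a cycle of a permutation as a set of points, and we call it \emph{odd} if it has an odd number of points. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n \to \infty$, with all other parameters fixed.

\subsection{Random Lifts and Their Chromatic Number}

An \emph{$n$-lift} of a graph $G$ is a graph $H$ on $V(G) \times [n]$ of the following form. For each edge $uv$ of $G$, taken with a fixed orientation, there is a permutation $\rho_{uv}$ of $[n]$, and $(u,j)$ is adjacent to $(v, \rho_{uv}(j))$ for every $j \in [n]$. There are no other edges. We call $G$ the \emph{base graph} and $\{v\} \times [n]$ the \emph{fiber} of $v$, and we say that the vertices of this fiber lie \emph{over} $v$. For a subgraph $F$ of $G$, the vertices and edges of $H$ over $F$ form an $n$-lift of $F$. The \emph{random $n$-lift} $\lift{G}$ is obtained by choosing the permutations independently and uniformly. This model was introduced by Amit, Linial, Matou\v{s}ek, and Rozenman~\cite{ALMR01, AL02}.

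A proper coloring of $G$ can be copied to the fibers, so $\chi(H) \leq \chi(G)$ for every lift $H$ of $G$. Amit, Linial, and Matou\v{s}ek~\cite{ALM02} began the study of $\chi(\lift{G})$. They found graphs for which it a.a.s.\ equals $\chi(G)$, and they proved that it a.a.s.\ has order $r/\log r$ when $G = K_r$. Nir and P\'erez-Gim\'enez later obtained a much sharper result for complete graphs.

\begin{thm}[\cite{NP21}] \label{thm: NP}
Suppose $d \geq 3$ and $G = K_{d+1}$, and let $k$ be the least positive integer with $d < 2k \ln k$. Then a.a.s.\ $\chi(\lift{G}) \in \{k, k+1\}$. If in addition $d > (2k-1) \ln k$, then a.a.s.\ $\chi(\lift{G}) = k+1$.
\end{thm}

Theorem~\ref{thm: NP} parallels results on sparse binomial random graphs~\cite{AN05} and random regular graphs~\cite{AM04, KPW10}. For random $d$-regular graphs with $d$ large and fixed, Coja-Oghlan, Efthymiou, and Hetterich~\cite{CEH16} went on to establish concentration on one value.

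\subsection{Lifts and the DP Color Function}

Lifts also arise in DP-coloring, which is due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}. There, one views the fibers of an $m$-lift of $G$ as lists of colors and looks for an independent set with one vertex in each fiber. Kaul and Mudrock~\cite{KM21} defined the \emph{DP color function} $P_{DP}(G,m)$, which equals the least number of such independent sets in an $m$-lift of $G$. They showed that for unicyclic graphs it is governed by a parity.

\begin{thm}[\cite{KM21}] \label{thm: KM}
Suppose $G$ is a connected graph on $v$ vertices whose only cycle has length $g$, and suppose $m \geq 2$. If $g$ is odd, then $P_{DP}(G,m) = P(G,m)$. If $g$ is even, then $P_{DP}(G,m) = (m-1)^v - (m-1)^{v-g} < P(G,m)$.
\end{thm}

Two ideas that we use also appear in~\cite{KM21}. The first is the idea behind Theorem~\ref{thm: KM}: the fibers can be relabeled so that all permutations along a spanning tree are the identity, after which everything that matters about a cycle is carried by one permutation. Such relabelings are classical in the theory of graph coverings (see~\cite{GT77, AL02}). The second idea is to compute the expected number of independent sets in a random lift as a product over the edges of the base graph. Related first moment arguments appear in~\cite{ALM02, B16}. In this paper, the second idea lets us impose lists on the vertices of a random lift. The first then shows what happens when an even cycle and an odd cycle, both with short lists, are made to interact.

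\subsection{The Zero-One Law}

Amit, Linial, and Matou\v{s}ek asked whether the chromatic number of random lifts obeys a zero-one law, and they conjectured that it does (see also~\cite{FT12, NP21}).

\begin{conj}[\cite{ALM02}] \label{conj: ALM}
For every graph $G$ there is an integer $k_G$ such that a.a.s.\ $\chi(\lift{G}) = k_G$.
\end{conj}

The conjecture holds when $G$ is bipartite or $\Delta(G) \leq 3$ (see~\cite{NP21}). Farzad and Theis~\cite{FT12} verified it for the join of a cycle and an independent set, a family that includes the wheels and $K_5 - e$. Theorem~\ref{thm: NP} verifies it for roughly half of the complete graphs. Nevertheless, we will see that Conjecture~\ref{conj: ALM} is false, even for regular graphs and even if $k_G$ is allowed to depend on $n$.

\subsection{Outline of Results and Open Questions}

Section~\ref{labelings} collects the facts about relabelings and random permutations that we need. In Section~\ref{rigid} we show that a random lift of a large complete $k$-partite graph is a.a.s.\ uniquely $k$-colorable, and we use this to simulate lists. In Section~\ref{wheel} we analyze an odd wheel whose hub lies on a $4$-cycle. The smallest counterexample that results is easy to describe.

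\begin{thm} \label{thm: example}
Form $G$ from disjoint copies of $K_{117,117,117}$, $C_4$, and $C_3$ by joining one vertex of the $K_{117,117,117}$ to every vertex of the $C_4$, and joining one vertex of the $C_4$ to every vertex of the $C_3$. Then there is a constant $p$ with $0.17 < p < 0.79$ such that
$$\lim_{n \to \infty} \Pr[\chi(\lift{G}) = 3] = p \quad \text{and} \quad \lim_{n \to \infty} \Pr[\chi(\lift{G}) = 4] = 1-p.$$
\end{thm}

Here is the reason. In a proper $3$-coloring of $\lift{G}$, only two colors are available over the $C_4$, so each lifted cycle there has just two colorings. A lifted odd cycle over the $C_3$ can be colored exactly when its neighbors over the $C_4$ do not all have the same color. With probability bounded away from $0$, the neighbors of some lifted triangle all lie on one lifted cycle over the $C_4$, and then no $3$-coloring exists. On the other hand, long odd cycles have so many neighbors that they are unlikely to cause a problem.

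In Section~\ref{regular} we prove our main result.

\begin{thm} \label{thm: main}
Suppose $k \geq 3$ and $0 \leq a < b \leq 1$. For every sufficiently large $d$, there exist a connected $d$-regular graph $G$ and a constant $p \in (a,b)$ such that
$$\lim_{n \to \infty} \Pr[\chi(\lift{G}) = k] = p \quad \text{and} \quad \lim_{n \to \infty} \Pr[\chi(\lift{G}) = k+1] = 1-p.$$
\end{thm}

The hypothesis $k \geq 3$ is necessary, because $2$-colorability does obey a zero-one law (see Proposition~\ref{pro: bipartite}). Our examples say nothing about complete base graphs, and their degrees are large. We will obtain a connected $d$-regular counterexample for every $d \geq 238$, which suggests the following question.

\begin{ques} \label{ques: degree}
What is the least maximum degree of a counterexample to Conjecture~\ref{conj: ALM}?
\end{ques}

For dense binomial random graphs, Heckel~\cite{H21} proved that the chromatic number is not concentrated on any bounded number of values. In Section~\ref{two} we show that this cannot happen for lifts of a fixed graph.

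\begin{thm} \label{thm: two}
For every graph $G$ there is a sequence of integers $(k_n)$ such that a.a.s.\ $\chi(\lift{G}) \in \{k_n, k_n+1\}$.
\end{thm}

The proof of Theorem~\ref{thm: two} adapts the argument of Shamir and Spencer~\cite{SS87} and {\L}uczak~\cite{L91}, and we claim no novelty for the method. We include it because, together with Theorem~\ref{thm: main}, it shows that the number of values needed for a general base graph is exactly two. We do not know whether the following weakenings of Conjecture~\ref{conj: ALM} survive.

\begin{ques} \label{ques: limit}
Does $\Pr[\chi(\lift{G}) = k]$ converge for every graph $G$ and every $k \in \N$? Can the sequence $(k_n)$ in Theorem~\ref{thm: two} always be taken to be constant?
\end{ques}

Finally, in Section~\ref{counting} we count colorings. If $\chi(G) = k$, then every lift of $G$ is $k$-colorable, and one might expect $\frac{1}{n} \log_2 P(\lift{G},k)$ to be concentrated. This fails as well.

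\begin{thm} \label{thm: count}
For every $k \geq 3$ there is a connected graph $G$ with $\chi(G) = k$ such that for each $t \in (2/3, 1)$,
$$\lim_{n \to \infty} \Pr \left[ \frac{1}{n} \log_2 P(\lift{G},k) \leq 2t(1-t) \right] = \ln \frac{1}{t}.$$
\end{thm}

\section{Relabelings and Random Permutations} \label{labelings}

Our first lemma is the random version of the relabeling that Kaul and Mudrock~\cite{KM21} use for covers of trees.

\begin{lem} \label{lem: forest}
Suppose $F$ is a spanning forest of $G$. The vertices in each fiber of $\lift{G}$ can be relabeled so that the permutations on the edges of $F$ are the identity, while the permutations on the other edges are independent and uniform.
\end{lem}

\begin{proof}
Choose a root in each component of $F$, and keep the labels over the roots. Moving away from the roots, give each vertex over $v$ the label of its neighbor over the parent of $v$. This makes every permutation on $F$ the identity. Suppose the labels over $v$ have been changed by the permutation $\gamma_v$. Then the permutation on an edge $uv$ outside $F$ becomes $\gamma_v \rho_{uv} \gamma_u^{-1}$. The $\gamma_v$ depend only on the original permutations on $F$. After conditioning on those, the new permutations outside $F$ are independent and uniform.
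\end{proof}

Suppose $C$ is a cycle of length $g$ in $G$, all but one of whose edges lie in $F$, and let $\rho$ be the permutation on the remaining edge after relabeling. Then the lift of $C$ is a disjoint union of cycles: each cycle $D$ of $\rho$ gives one cycle of length $g|D|$, with vertex set $V(C) \times D$. We will therefore need the following classical facts (see~\cite{ABT03}).

\begin{lem} \label{lem: perm}
Suppose $\rho$ is a uniformly random permutation of $[n]$, and let $Z_\ell$ be its number of cycles of length $\ell$.
\begin{enumerate}
\item[(i)] The length of the cycle containing a given point is uniform on $[n]$, and $\E[Z_\ell] = 1/\ell$ for each $\ell \in [n]$.
\item[(ii)] For fixed $R$, the vector $(Z_1, \ldots, Z_R)$ converges in distribution to a vector of independent Poisson variables with means $1, 1/2, \ldots, 1/R$.
\item[(iii)] For a fixed nonempty set $Q \subseteq [n]$, erasing the points outside $Q$ from the cycle notation of $\rho$ gives a uniformly random permutation of $Q$. In particular, $Q$ lies in a single cycle of $\rho$ with probability $1/|Q|$.
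\end{enumerate}
\end{lem}

We also use a standard concentration inequality. It follows from Azuma's inequality by revealing the values of the permutations one at a time (see~\cite{M89}).

\begin{lem} \label{lem: azuma}
Suppose $X$ is a function of $s \geq 1$ independent uniform permutations of $[n]$, and suppose that exchanging two values of one permutation always changes $X$ by at most $2$. Then for all $\lambda \geq 0$,
$$\Pr[\, |X - \E[X]| \geq \lambda \,] \leq 2 \exp \left( - \frac{\lambda^2}{8sn} \right).$$
\end{lem}

These facts already give the known zero-one law for two colors.

\begin{pro} \label{pro: bipartite}
If $G$ is bipartite, then every lift of $G$ has chromatic number $\chi(G)$. Otherwise, a.a.s.\ $\chi(\lift{G}) \geq 3$.
\end{pro}

\begin{proof}
The first statement holds because a lift has an edge exactly when $G$ does. Suppose $G$ contains an odd cycle $C$. By Lemma~\ref{lem: forest}, the lift of $C$ is described by one uniform permutation $\rho$, and it contains an odd cycle whenever $\rho$ has an odd cycle. By Lemma~\ref{lem: perm}(ii), the probability that $\rho$ has no odd cycle of length at most $R$ tends to $\exp(-\sum_{\ell \leq R,\, \ell \text{ odd}} 1/\ell)$. This is arbitrarily small when $R$ is large.
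\end{proof}

\section{Uniquely Colorable Lifts and Lists} \label{rigid}

A precolored clique is the usual device for turning a list coloring problem into an ordinary one. Cliques do not survive in a random lift, so we use a large complete multipartite graph instead. The idea of obtaining a uniquely colorable graph from a sparse random $k$-partite graph goes back to Bollob\'as and Sauer~\cite{BS76}.

Fix $k \geq 3$, let $N = 13k^2$, and let $K$ be the complete $k$-partite graph with parts $V_1, \ldots, V_k$ of size $N$. In an $n$-lift of $K$, let $W_i = V_i \times [n]$. We call the lift \emph{rigid} if each of its proper $k$-colorings is constant on every $W_i$ and gives different colors to different sets $W_i$. A rigid lift has chromatic number $k$, and it has exactly $k!$ proper $k$-colorings.

\begin{lem} \label{lem: rigid}
The random lift $\lift{K}$ is a.a.s.\ rigid.
\end{lem}

\begin{proof}
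Let $M = Nn = |W_i|$ and $\varepsilon = 1/(3k)$. We first show that a.a.s.\ the following hold for all distinct $i,j \in [k]$.
\begin{enumerate}
\item[(a)] If $S \subseteq W_i$ and $T \subseteq W_j$ each have at least $\varepsilon M$ vertices, then some edge joins $S$ to $T$.
\item[(b)] If $S \subseteq W_i$ and $1 \leq |S| \leq \varepsilon M$, then $S$ has more than $k|S|$ neighbors in $W_j$.
\end{enumerate}
Fix $i$ and $j$. Given $S \subseteq W_i$ and $T \subseteq W_j$, let $s_u$ be the number of vertices of $S$ over $u \in V_i$, and let $t_v$ be the number of vertices of $T$ over $v \in V_j$. A uniform permutation of $[n]$ maps a given $s$-set into a given $t$-set with probability $\binom{t}{s}/\binom{n}{s} \leq (t/n)^s$.

The permutations on different edges are independent. So, the probability that no edge joins $S$ to $T$ is at most
$$\prod_{u \in V_i} \prod_{v \in V_j} \left( 1 - \frac{t_v}{n} \right)^{s_u} \leq \exp \left( - \frac{|S||T|}{n} \right).$$
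When $|S|, |T| \geq \varepsilon M$, this is at most $\exp(-\varepsilon^2 N M) = \exp(-13M/9)$. There are at most $4^M$ pairs $(S,T)$, and $13/9 > \ln 4$. Thus, (a) holds a.a.s.

If (b) fails for a set $S$ of size $s$, then some $T \subseteq W_j$ of size exactly $ks$ contains all the neighbors of $S$ in $W_j$. Let $z = ks/M$, and note that $z \leq 1/3$. By the AM--GM inequality, a given pair $(S,T)$ has this property with probability at most
$$\prod_{u \in V_i} \prod_{v \in V_j} \left( \frac{t_v}{n} \right)^{s_u} = \Bigg( \prod_{v \in V_j} \frac{t_v}{n} \Bigg)^{s} \leq \left( \frac{|T|}{Nn} \right)^{Ns} = z^{Ns}.$$
Hence, the expected number of such pairs with $|S| = s$ is at most
$$\binom{M}{s} \binom{M}{ks} z^{Ns} \leq \left( \frac{ek}{z} \right)^s \left( \frac{e}{z} \right)^{ks} z^{Ns} = \left( k e^{k+1} z^{N-k-1} \right)^s \leq z^s,$$
where the last step uses $ke^{k+1} \leq 3^{2k+1} \leq 3^{N-k-2}$. Since $z^s \leq (ks/M) 3^{1-s}$, the sum of these bounds over $1 \leq s \leq \varepsilon M$ is $O(1/M)$. Thus, (b) holds a.a.s.

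Now assume (a) and (b), and consider a proper $k$-coloring of the lift. For each $i$, some color appears on at least $M/k \geq \varepsilon M$ vertices of $W_i$. By (a), that color appears on fewer than $\varepsilon M$ vertices of each other set $W_j$. So, the $k$ colors chosen in this way are distinct, and we may assume that color $i$ was chosen for $W_i$. For $i \neq j$, let $S_{ij}$ be the set of vertices in $W_i$ with color $j$. All of these sets have fewer than $\varepsilon M$ vertices. Let $S_{ij}$ be a largest one. Its neighbors in $W_j$ do not have color $j$, so they lie in $\bigcup_{l \neq j} S_{jl}$, which has at most $(k-1)|S_{ij}|$ vertices. By (b), $S_{ij}$ is empty. Therefore, every vertex of $W_i$ has color $i$ for each $i \in [k]$.
\end{proof}

Fix a vertex $v_i \in V_i$ for each $i \in [k]$. Suppose $B$ is a graph with a list $L(x) \subseteq [k]$ for each $x \in V(B)$. We let $B^+$ be the graph obtained from disjoint copies of $K$ and $B$ by joining each $x \in V(B)$ to $v_i$ for every $i \in [k] \setminus L(x)$. In a lift of $B$, every vertex over $x$ is given the list $L(x)$.

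\begin{lem} \label{lem: lists}
Suppose $H$ is a lift of $B^+$ whose part over $K$ is rigid. Then $P(H,k)$ is $k!$ times the number of proper $L$-colorings of the part of $H$ over $B$.
\end{lem}

\begin{proof}
By symmetry, $P(H,k)$ is $k!$ times the number of proper $k$-colorings of $H$ that give color $i$ to all of $W_i$ for each $i \in [k]$. A vertex over $x \in V(B)$ has a neighbor in $W_i$ if and only if $i \notin L(x)$. So, these colorings correspond exactly to the proper $L$-colorings of the part over $B$.
\end{proof}

\section{An Odd Wheel Attached to an Even Cycle} \label{wheel}

Throughout this section, $w \geq 3$ is a fixed odd integer. Let $B_w$ consist of a $4$-cycle $u_1u_2u_3u_4$, a disjoint $w$-cycle $x_1x_2 \cdots x_w$, and the edges $x_iu_1$ for $i \in [w]$. We use the lists
$$L(u_1) = L(u_2) = L(u_3) = L(u_4) = \{1,2\}, \qquad L(x_1) = \cdots = L(x_w) = \{1,2,3\}.$$
Apply Lemma~\ref{lem: forest} to the spanning forest formed by the paths $u_1u_2u_3u_4$ and $x_1x_2 \cdots x_w$. A random $n$-lift of $B_w$ is then described by independent uniform permutations $\tau, \sigma, \alpha_1, \ldots, \alpha_w$. Here $\tau$ is on the edge $u_4u_1$, $\sigma$ is on the edge $x_wx_1$, and $(x_i, j)$ is adjacent to $(u_1, \alpha_i(j))$.

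We call a set $Y \subseteq [n]$ \emph{closed} if it is a union of cycles of $\tau$; the empty set is allowed. For a cycle $D$ of $\sigma$, let
$$A(D) = \alpha_1(D) \cup \cdots \cup \alpha_w(D).$$
We say that $Y$ \emph{splits} $D$ if $A(D)$ meets both $Y$ and $[n] \setminus Y$. Let $\mathcal{E}_n$ be the event that some closed set splits every odd cycle of $\sigma$.

\begin{lem} \label{lem: split}
The lift of $B_w$ has a proper $L$-coloring if and only if $\mathcal{E}_n$ occurs.
\end{lem}

\begin{proof}
Each cycle of $\tau$ gives an even cycle over $u_1u_2u_3u_4$. That cycle has exactly two proper colorings from $\{1,2\}$, and each of them is constant on its vertices over $u_1$. So, the proper $L$-colorings of the part over the $4$-cycle correspond to the closed sets $Y$, where $Y$ is the set of $j$ for which $(u_1,j)$ has color $1$.

Fix such a coloring. The colors still available at $(x_i,j)$ are $\{2,3\}$ if $\alpha_i(j) \in Y$ and $\{1,3\}$ otherwise. The uncolored vertices induce disjoint cycles, one of length $w|D|$ for each cycle $D$ of $\sigma$.

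It is well known that a cycle with lists of size two can be colored unless it is odd and all of its lists are equal. Indeed, the case of equal lists is clear. Otherwise, take adjacent vertices $y$ and $y'$ with different lists, give $y$ a color that is not in the list of $y'$, and color greedily around the cycle, finishing at $y'$.

Since $w$ is odd, the cycle coming from $D$ is odd exactly when $D$ is odd. Its lists are all equal exactly when $Y$ does not split $D$. Thus, the coloring given by $Y$ extends if and only if $Y$ splits every odd cycle of $\sigma$.
\end{proof}

The next proposition is the heart of the paper.

\begin{pro} \label{pro: limit}
The limit $p_w = \lim_{n \to \infty} \Pr[\mathcal{E}_n]$ exists, and
$$\frac{1 - e^{-1}}{w} \leq 1 - p_w \leq \frac{\pi^2}{4w}.$$
In particular, $0 < p_w < 1$.
\end{pro}

\begin{proof}
We first treat the short cycles of $\sigma$, then show that the long cycles do not affect the limit, and finally prove the two bounds.

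\medskip
\noindent \emph{Step 1: Short cycles.} For fixed $R \in \N$, let $\mathcal{E}_{n,R}$ be the event that some closed set splits every odd cycle of $\sigma$ of length at most $R$. We claim that $\Pr[\mathcal{E}_{n,R}]$ converges.

Condition on $\sigma$. Let $z_\ell$ be its number of cycles of length $\ell$, let $\mathbf{z}$ be the vector of the $z_\ell$ with $\ell \leq R$ odd, and let $q = w \sum_{\ell \leq R,\, \ell \text{ odd}} \ell z_\ell$. Consider the $q$ points $\alpha_i(j)$, where $i \in [w]$ and $j$ lies in an odd cycle of $\sigma$ of length at most $R$. Any two of them coincide with probability at most $1/n$, so they are distinct with probability at least $1 - q^2/n$.

Condition further on $\alpha_1, \ldots, \alpha_w$, and suppose the $q$ points are distinct. They are divided into the groups $A(D)$, with $z_\ell$ groups of size $w\ell$ for each odd $\ell \leq R$. Whether $\mathcal{E}_{n,R}$ occurs depends only on which of these points share a cycle of $\tau$. By Lemma~\ref{lem: perm}(iii), its conditional probability is a number $f(\mathbf{z}) \in [0,1]$ that does not depend on $n$. Consequently,
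$$\big| \Pr[\mathcal{E}_{n,R} \mid \sigma] - f(\mathbf{z}) \big| \leq q^2/n.$$
By Lemma~\ref{lem: perm}(ii), $\mathbf{z}$ converges in distribution, and so $q$ is bounded in probability. It follows that $\Pr[\mathcal{E}_{n,R}]$ converges to a limit $p_{w,R}$.

Since $\mathcal{E}_n \subseteq \mathcal{E}_{n,R+1} \subseteq \mathcal{E}_{n,R}$, the numbers $p_{w,R}$ are nonincreasing in $R$. Let $p_w$ be their limit. Then $\limsup_{n} \Pr[\mathcal{E}_n] \leq p_w$.

\medskip
\noindent \emph{Step 2: Long cycles.} Fix $\eta \in (0,1)$. Choose $R_0 \in \N$, then $\delta$, and then an integer $R \geq R_0$ so that
$$\exp \Bigg( - \sum_{\ell \leq R_0,\, \ell \text{ odd}} \frac{1}{\ell} \Bigg) < \eta, \qquad \delta = \frac{\eta}{wR_0}, \qquad \frac{1}{\delta} \sum_{\ell > R} (1-\delta)^\ell < \eta.$$
Call a cycle of $\tau$ \emph{large} if it has at least $\delta n$ points. There are at most $1/\delta$ large cycles. We claim that for large $n$, each of the following statements fails with probability at most $\eta$.
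\begin{enumerate}
\item[(1)] The permutation $\sigma$ has an odd cycle of length at most $R_0$.
\item[(2)] For every cycle $D$ of $\sigma$ with $|D| \leq R_0$, each point of $A(D)$ lies in a large cycle of $\tau$.
\item[(3)] For every cycle $D$ of $\sigma$ with $|D| > R$, the set $A(D)$ meets every large cycle of $\tau$.
\end{enumerate}
For (1), this follows from Lemma~\ref{lem: perm}(ii). For (2), Lemma~\ref{lem: perm}(i) shows that the expected number of points on cycles of $\sigma$ of length at most $R_0$ is $R_0$. It also shows that a given point lies outside the large cycles of $\tau$ with probability at most $\delta$. As $\tau$ is independent of the other permutations, (2) fails with probability at most $wR_0\delta = \eta$. For (3), condition on $\sigma$ and $\tau$. The set $\alpha_1(D)$ is a uniformly random subset of $[n]$ of size $|D|$, so it misses a given large cycle with probability at most $(1-\delta)^{|D|}$. By Lemma~\ref{lem: perm}(i), (3) fails with probability at most $\delta^{-1} \sum_{\ell > R} (1-\delta)^\ell/\ell < \eta$.

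Suppose that (1), (2), (3), and $\mathcal{E}_{n,R}$ all hold, and let $Y$ be a closed set that splits every odd cycle of $\sigma$ of length at most $R$. By (1), $Y$ splits some cycle of length at most $R_0$. By (2), each of the closed sets $Y$ and $[n] \setminus Y$ then contains a large cycle of $\tau$. By (3), $Y$ splits every cycle of $\sigma$ of length greater than $R$. So, $\mathcal{E}_n$ holds. We conclude that
$$\liminf_{n \to \infty} \Pr[\mathcal{E}_n] \geq p_{w,R} - 3\eta \geq p_w - 3\eta.$$
Since $\eta$ was arbitrary, $\Pr[\mathcal{E}_n] \to p_w$.

\medskip
\noindent \emph{Step 3: The bounds.} With probability tending to $1 - e^{-1}$, the permutation $\sigma$ has a fixed point. In that case, let $j$ be its least fixed point. The set $A(\{j\})$ has at most $w$ points and is independent of $\tau$. By Lemma~\ref{lem: perm}(iii), it lies in one cycle of $\tau$ with probability at least $1/w$, and then no closed set splits $\{j\}$. This gives $1 - p_w \geq (1-e^{-1})/w$.

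For the other bound, let $Y$ be the cycle of $\tau$ that contains the point $1$. Condition on $\sigma$ and $\tau$, and let $D$ be a cycle of $\sigma$ of length $\ell$. The sets $\alpha_1(D), \ldots, \alpha_w(D)$ are independent uniform $\ell$-subsets of $[n]$. So, $Y$ fails to split $D$ with probability at most $(|Y|/n)^{w\ell} + (1 - |Y|/n)^{w\ell}$. Now $|Y|$ is uniform on $[n]$ and independent of $\sigma$, and comparison with an integral gives
$$\frac{1}{n} \sum_{y=1}^{n} \left[ \left( \frac{y}{n} \right)^{w\ell} + \left( 1 - \frac{y}{n} \right)^{w\ell} \right] \leq \frac{2}{w\ell + 1} + \frac{1}{n}.$$
By Lemma~\ref{lem: perm}(i), the expected number of odd cycles of $\sigma$ that $Y$ fails to split is therefore at most
$$\sum_{\ell \leq n,\, \ell \text{ odd}} \frac{1}{\ell} \left( \frac{2}{w\ell} + \frac{1}{n} \right) \leq \frac{2}{w} \cdot \frac{\pi^2}{8} + \frac{1 + \ln n}{n}.$$
Markov's inequality yields $1 - p_w \leq \pi^2/(4w)$. Finally, $\pi^2/(4w) \leq \pi^2/12 < 1$.
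\end{proof}

We can now assemble the counterexamples. For $k \geq 3$ and $r \in \N$, let $B$ be the disjoint union of $r$ copies of $B_w$, each with the lists above, and let $G_{k,w,r} = B^+$. This graph is connected, since $v_3$ is adjacent to the copy of $u_1$ in each copy of $B_w$.

\begin{pro} \label{pro: family}
If $G = G_{k,w,r}$, then
$$\lim_{n \to \infty} \Pr[\chi(\lift{G}) = k] = p_w^{\,r} \quad \text{and} \quad \lim_{n \to \infty} \Pr[\chi(\lift{G}) = k+1] = 1 - p_w^{\,r}.$$
\end{pro}

\begin{proof}
Give color $i$ to every vertex of $V_i$. In each copy of $B_w$, color $u_1, u_2, u_3, u_4$ with $1,2,1,2$, and color the $w$-cycle properly from $\{2, 3, k+1\}$. This is a proper coloring of $G$, so $\chi(\lift{G}) \leq k+1$ always.

By Lemma~\ref{lem: rigid}, the part of $\lift{G}$ over $K$ is a.a.s.\ rigid. When it is, $\chi(\lift{G}) \geq k$. Moreover, by Lemma~\ref{lem: lists}, equality then holds if and only if the lift of each of the $r$ copies of $B_w$ has a proper $L$-coloring. These $r$ events are independent, and by Lemma~\ref{lem: split} each has probability $\Pr[\mathcal{E}_n]$. Proposition~\ref{pro: limit} completes the proof.
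\end{proof}

The graph in Theorem~\ref{thm: example} is $G_{3,3,1}$, because $N = 117$ when $k = 3$. By Proposition~\ref{pro: limit},
$$0.17 < 1 - \frac{\pi^2}{12} \leq p_3 \leq 1 - \frac{1 - e^{-1}}{3} < 0.79.$$
So, Theorem~\ref{thm: example} follows from Proposition~\ref{pro: family}, and Conjecture~\ref{conj: ALM} is false.

\section{Regular Base Graphs} \label{regular}

The next lemma lets us make the base graph regular without affecting the colorability of any lift.

\begin{lem} \label{lem: regular}
Suppose $G_0$ is a connected graph with an even number of vertices, and suppose $d \geq \max\{\Delta(G_0), 3\}$. Then $G_0$ is an induced subgraph of a connected $d$-regular graph $G$ with the following property. For every lift $H$ of $G$ and every $q \geq 3$, each proper $q$-coloring of the part of $H$ over $G_0$ extends to a proper $q$-coloring of $H$.
\end{lem}

\begin{proof}
Form a multiset that contains each vertex $v$ of $G_0$ exactly $d - \deg_{G_0}(v)$ times. Its size $d|V(G_0)| - 2|E(G_0)|$ is even, so we may divide it into pairs. For each pair $v, v'$ (possibly $v = v'$), take a new copy of $K_{d,d}$ with parts $X$ and $X'$. Delete one edge $yy'$ with $y \in X$ and $y' \in X'$, and add the edges $yv$ and $y'v'$. The resulting graph $G$ is simple, connected, and $d$-regular.

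Suppose the part of $H$ over $G_0$ has been properly $q$-colored. For each new copy of $K_{d,d}$, give color $1$ to all vertices over $X \setminus \{y\}$ and color $2$ to all vertices over $X' \setminus \{y'\}$. A vertex over $y$ has one neighbor over $v$, and all of its other neighbors have color $2$. Likewise, a vertex over $y'$ has one neighbor over $v'$, and all of its other neighbors have color $1$. So, the uncolored vertices form an independent set, and each of them sees at most two colors. Since $q \geq 3$, the coloring can be completed.
\end{proof}

We now restate and prove the main theorem.

\begin{customthm}{\bf \ref{thm: main}}
Suppose $k \geq 3$ and $0 \leq a < b \leq 1$. For every sufficiently large $d$, there exist a connected $d$-regular graph $G$ and a constant $p \in (a,b)$ such that
$$\lim_{n \to \infty} \Pr[\chi(\lift{G}) = k] = p \quad \text{and} \quad \lim_{n \to \infty} \Pr[\chi(\lift{G}) = k+1] = 1-p.$$
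\end{customthm}

\begin{proof}
Choose an odd $w \geq 3$ with $\pi^2/(4w) < b-a$. By Proposition~\ref{pro: limit}, we have $0 < p_w < 1$ and $1 - p_w < b-a$. Let $r$ be the least positive integer with $p_w^{\,r} < b$, and let $p = p_w^{\,r}$. Since $p_w^{\,r-1} \geq b$,
$$p = p_w^{\,r-1} - p_w^{\,r-1}(1 - p_w) > b - (b-a) = a.$$
So, $p \in (a,b)$.

Let $G_0$ be $G_{k,w,r}$, with one pendant vertex added if that is needed to make the number of vertices even. The pendant vertex does not change the chromatic number of any lift. Given $d \geq \Delta(G_0)$, let $G$ be the graph provided by Lemma~\ref{lem: regular}. The part of $\lift{G}$ over $G_0$ is a random $n$-lift of $G_0$. Whenever its chromatic number is at least $3$, it has the same chromatic number as $\lift{G}$. The theorem now follows from Proposition~\ref{pro: family}.
\end{proof}

The graph $G_{3,3,1}$ has $358$ vertices and maximum degree $238$. So, Lemma~\ref{lem: regular} also gives a connected $d$-regular counterexample to Conjecture~\ref{conj: ALM} for every $d \geq 238$.

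\section{Concentration on Two Values} \label{two}

In this section we carry the argument of~\cite{SS87, L91} over to random lifts. It requires that small sets of vertices span few edges.

\begin{lem} \label{lem: sparse}
For every graph $G$, a.a.s.\ each set $S$ of vertices of $\lift{G}$ with $1 \leq |S| \leq n^{3/4}$ spans fewer than $5|S|/4$ edges.
\end{lem}

\begin{proof}
Let $v = |V(G)|$, and assume $n$ is large. Any $m \leq n/2$ specified pairs of vertices are all edges of $\lift{G}$ with probability at most $(n-m)^{-m} \leq (2/n)^m$. Suppose $1 \leq s \leq n^{3/4}$, and let $m = \lceil 5s/4 \rceil$. The expected number of $s$-sets that span at least $m$ edges is at most
\begin{align*}
\binom{vn}{s} \binom{\binom{s}{2}}{m} \left( \frac{2}{n} \right)^m
&\leq \left( \frac{evn}{s} \right)^s \left( \frac{es}{n} \right)^{m}
\leq \left( \frac{evn}{s} \right)^s \left( \frac{es}{n} \right)^{5s/4} \\
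&\leq \left( e^{9/4} v \, n^{-1/16} \right)^s.
\end{align*}
The sum of these bounds over all $s \geq 1$ tends to $0$.
\end{proof}

\begin{customthm}{\bf \ref{thm: two}}
For every graph $G$ there is a sequence of integers $(k_n)$ such that a.a.s.\ $\chi(\lift{G}) \in \{k_n, k_n+1\}$.
\end{customthm}

\begin{proof}
By Proposition~\ref{pro: bipartite}, we may assume that $G$ is not bipartite, so that a.a.s.\ $\chi(\lift{G}) \geq 3$. Let $k_n$ be the least integer $k \geq 3$ with $\Pr[\chi(\lift{G}) \leq k] \geq 1/n$. Then a.a.s.\ $\chi(\lift{G}) \geq k_n$.

Let $X$ be the least number of vertices whose deletion from $\lift{G}$ leaves a $k_n$-colorable graph. Exchanging two values of one permutation replaces two edges with two others, so it changes $X$ by at most $2$. Since $\Pr[X=0] \geq 1/n$, Lemma~\ref{lem: azuma} with $\lambda = \E[X]$ gives
$$\E[X] \leq \sqrt{8 |E(G)| \, n \ln(2n)}.$$
A second application of Lemma~\ref{lem: azuma} shows that a.a.s.\ $X \leq n^{2/3}$.

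Suppose that $n$ is large, that $X \leq n^{2/3}$, and that the conclusion of Lemma~\ref{lem: sparse} holds. We will color the lift with $k_n+1$ colors. This is trivial if $X = 0$, so assume $X \geq 1$. Start with a set $U$ of $X$ vertices whose deletion leaves a $k_n$-colorable graph, and fix a proper $k_n$-coloring of that graph. As long as there are two adjacent vertices outside $U$ that each have a neighbor in $U$, add both of them to $U$. Each step adds two vertices and at least three edges to the subgraph induced by $U$. After $3X$ steps, $U$ would have $7X \leq n^{3/4}$ vertices and span at least $9X > \frac{5}{4} \cdot 7X$ edges, which is impossible. So, the process stops with $|U| \leq n^{3/4}$.

Every nonempty subset of $U$ induces a graph with average degree less than $5/2$, and hence with a vertex of degree at most $2$. Thus, $U$ can be properly colored from $\{1,2,3\} \subseteq [k_n]$. The vertices outside $U$ that have a neighbor in $U$ form an independent set, and we give them color $k_n+1$. All other vertices keep their original colors. The result is a proper $(k_n+1)$-coloring.
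\end{proof}

\section{Counting Colorings of Random Lifts} \label{counting}

We finish by applying the same tools to a cycle with a chord. This time, a lifted even cycle affects the number of colorings rather than their existence.

\begin{customthm}{\bf \ref{thm: count}}
For every $k \geq 3$ there is a connected graph $G$ with $\chi(G) = k$ such that for each $t \in (2/3, 1)$,
$$\lim_{n \to \infty} \Pr \left[ \frac{1}{n} \log_2 P(\lift{G},k) \leq 2t(1-t) \right] = \ln \frac{1}{t}.$$
\end{customthm}

\begin{proof}
Let $B$ consist of a $4$-cycle $u_1u_2u_3u_4$ and a vertex $x$ adjacent to $u_1$ and $u_2$. Let $L(u_i) = \{1,2\}$ for $i \in [4]$, let $L(x) = \{1,2,3\}$, and let $G = B^+$. Then $G$ is connected, and $\chi(G) = k$ because $B$ has a proper $L$-coloring.

Apply Lemma~\ref{lem: forest} to the spanning path $xu_1u_2u_3u_4$ of $B$. The lift of $B$ is then described by independent uniform permutations $\tau$ and $\rho$, where $\tau$ is on the edge $u_4u_1$ and $(x,j)$ is adjacent to $(u_1,j)$ and $(u_2, \rho(j))$. As in Lemma~\ref{lem: split}, the proper $L$-colorings of the part over the $4$-cycle correspond to the closed sets $Y$, that is, to the unions of cycles of $\tau$. In the coloring given by $Y$, the vertex $(u_1,j)$ has color $1$ exactly when $j \in Y$, and $(u_2,j)$ has color $1$ exactly when $j \notin Y$. So, two colors are available at $(x,j)$ if exactly one of $j$ and $\rho(j)$ lies in $Y$, and one color is available otherwise.

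Let $c(Y)$ be the number of $j \in [n]$ for which exactly one of $j$ and $\rho(j)$ lies in $Y$. By Lemmas~\ref{lem: rigid} and~\ref{lem: lists}, a.a.s.
$$P(\lift{G},k) = k! \sum_{Y \text{ closed}} 2^{c(Y)}.$$
For a fixed set $Y$ we have $\E[c(Y)] = 2|Y|(1 - |Y|/n)$. By Lemma~\ref{lem: azuma}, $c(Y)$ differs from its mean by at least $n^{2/3}$ with probability at most $2\exp(-n^{1/3}/8)$. By Lemma~\ref{lem: perm}(i) and Markov's inequality, $\tau$ a.a.s.\ has at most $\ln^2 n$ cycles, in which case there are at most $2^{\ln^2 n}$ closed sets. Since $\rho$ is independent of $\tau$, a union bound shows that a.a.s.
\begin{equation} \label{eq: rate}
\left| \frac{1}{n} \log_2 P(\lift{G},k) - M_n \right| \leq 2n^{-1/3}, \quad \text{where } M_n = \max_{Y \text{ closed}} \frac{2|Y|}{n} \left( 1 - \frac{|Y|}{n} \right).
\end{equation}

Fix $t \in (2/3,1)$. We have $M_n \leq 2t(1-t)$ if and only if no closed set has size strictly between $(1-t)n$ and $tn$. We claim that this happens if and only if $\tau$ has a cycle with at least $tn$ points. If there is such a cycle, then every closed set contains it or avoids it, so no closed set has size in that range. Conversely, suppose every cycle has fewer than $tn$ points. If some cycle has more than $(1-t)n$ points, then it is a closed set with size in the range. Otherwise, take the union of cycles one at a time until its size first exceeds $(1-t)n$. That size is at most $2(1-t)n < tn$. This proves the claim.

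At most one cycle of $\tau$ has at least $tn$ points. So, Lemma~\ref{lem: perm}(i) gives
$$\Pr[M_n \leq 2t(1-t)] = \sum_{tn \leq \ell \leq n} \frac{1}{\ell} \longrightarrow \ln \frac{1}{t}.$$
On $(2/3,1)$, the function $2t(1-t)$ is continuous and strictly decreasing, and $\ln(1/t)$ is continuous. Hence, the error term in~\eqref{eq: rate} does not change the limit.
\end{proof}

\end{document}
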